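\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bp}{{\bf B}_p}
\newcommand{\Leb}{\textup{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The nonlinear Hausdorff--Young inequality for small potentials]{An elementary proof of the sharp nonlinear Hausdorff--Young inequality for small potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kova\v{c}, Oliveira e Silva, and Rup\v{c}i\'{c} proved that suitable small potentials obey the nonlinear Hausdorff--Young inequality with a constant strictly below that of Babenko and Beckner.
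Their argument depends on Christ's stability theorem, and through it on additive combinatorics.
We give a short proof from the classical inequalities of Hausdorff--Young and Young.
The nonlinearity is absorbed into a cubic correction of the potential, and the additive combinatorics is replaced by the maximum principle for the heat equation.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short, self-contained proof of the main result of \cite{KOR19}, which is Theorem \ref{thm:main} below.
We first recall the linear theory against which that result is measured.
Fix $p\in(1,2)$, put $q=\frac p{p-1}$, and let
\[ \widehat{f}(\xi)=\int_{\R} f(x) e^{-2\pi i x\xi}\dd x. \]
By a \emph{Gaussian} we mean a function $\exp(-z_2x^2+z_1x+z_0)$ with $z_2>0$ and $z_0,z_1\in\C$, and $\mathfrak{G}$ denotes the set of these functions.
To a nonzero $f\in\Leb^p(\R)$ we attach the two numbers
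\[ \Rat(f)=\frac{\|\widehat f\|_q}{\|f\|_p},\qquad \Delta(f)=\inf_{G\in\mathfrak{G}}\frac{\|f-G\|_p}{\|f\|_p}\in[0,1]. \]
The classical Hausdorff--Young inequality says that $\Rat(f)\leq1$.
Babenko \cite{B61}, for even integers $q$, and Beckner \cite{B75}, in general, identified the supremum of $\Rat$ as its value on Gaussians,
\[ \Bp=p^{\frac1{2p}}q^{-\frac1{2q}}<1, \]
and Lieb \cite{L90} proved that no other function attains it.
Christ \cite{C14} strengthened both statements to
\begin{equation}\label{Christ}
\Rat(f)\leq\Bp-c_p\,\Delta(f)^2,\qquad\text{for some } c_p>0.
\end{equation}
The bulk of his proof is a compactness theorem for extremizing sequences, which relies on continuum versions of the theorems of Balog--Szemer\'edi and Fre\u{\i}man.

Turning to the nonlinear transform, let $f\in\Leb^1(\R)$ and $\xi\in\R$, and solve
\begin{equation}\label{ODE}
\partial_x a=\overline{f(x)}e^{2\pi ix\xi}\,b,\qquad \partial_x b=f(x)e^{-2\pi ix\xi}\,a,\qquad (a,b)\big|_{x=-\infty}=(1,0).
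\end{equation}
The limits $a(\xi),b(\xi)$ of the solution as $x\to+\infty$ form the \emph{nonlinear Fourier transform} of the potential $f$.
They satisfy $|a(\xi)|^2=1+|b(\xi)|^2$, and they are the pointwise limits of the transforms of the truncations of $f$; see \cite{TT12} for background.
The work of Christ and Kiselev \cite{CK01a}, \cite{CK01b} gives
\[ \big\|(\log|a|^2)^{\frac12}\big\|_q\leq C_p\|f\|_p . \]
Muscalu, Tao, and Thiele \cite{MTT03} asked whether $C_p$ stays bounded as $p\to2^-$, and in a recent preprint Suragan \cite{S26} obtains $C_p=1$.
That bound does not reach $\Bp$, whereas the following theorem of Kova\v{c}, Oliveira e Silva, and Rup\v{c}i\'{c} goes below it.

\begin{theorem}[\cite{KOR19}]\label{thm:main}
For every $p\in(1,2)$, $A>0$, and $\lambda\in(0,1)$ there are $\delta,\varepsilon>0$ such that the following holds.
Suppose that a measurable function $f\colon\R\to\C$ and a measurable set $S\subset\R$ with $0<|S|<\infty$ satisfy
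\begin{itemize}
\item[(i)] $\|f\|_1\leq\delta$,
\item[(ii)] $\|f\|_{\Leb^1(S)}\geq\lambda\|f\|_1$,
\item[(iii)] $\|f\|_p^p\leq A|S|^{1-p}\|f\|_1$.
\end{itemize}
Then
\begin{equation}\label{mainineq}
\big\|(\log|a|^2)^{\frac12}\big\|_q\leq\big(\Bp-\varepsilon\|f\|_1^2\big)\|f\|_p.
\end{equation}
\end{theorem}

\noindent Three comments on the proof given here are in order.
\begin{itemize}
\item
Its only inputs beyond basic real and complex analysis are the bound $\Rat\leq1$, Young's inequality $\|f*h\|_r\leq\|f\|_1\|h\|_r$, and the completeness of the Hermite polynomials.
The theorems of Beckner, Lieb, and Christ are not assumed. We prove \eqref{Christ}, which contains the other two.

\item
A reader who grants \eqref{Christ}, as is done in \cite{KOR19}, can skip \S\ref{sec:proofs}.
In what remains, a single expansion (Lemma \ref{lm:cubic}) does the work of the Gr\"onwall argument, the Riccati equation, the Menshov--Paley--Zygmund inequality, and the remainder estimates of \cite{KOR19}.

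\item
The gain is explicit and independent of $A$. Any $0<\varepsilon<\lambda^2\kappa_p\Bp$ is admissible, with $\delta=\delta(p,A,\lambda,\varepsilon)$, where
\begin{equation}\label{kappa}
\kappa_p=\frac1{2\pi}\sqrt{\frac{p}{3p-2}}\,\arcsin\Big(\frac1p-\frac12\Big).
\end{equation}
\end{itemize}

Here is the plan.
In \S\ref{sec:prelim} we show that, up to an error of fifth order, $(\log|a|^2)^{1/2}$ is the modulus of the \emph{linear} Fourier transform of $f+\K f$, for an explicit cubic operator $\K$.
If $f$ is far from the Gaussians, then \eqref{Christ} leaves enough room to discard $\K f$; this is \S\ref{sec:far}.
If $f$ is close to a Gaussian, then adding $\K f$ lowers its $\Leb^p$-norm; this is \S\ref{sec:close}.
Two lemmata which together give \eqref{Christ} are proved in \S\ref{sec:proofs}.

Several ideas are borrowed.
The division into two cases and the use of H\"older's inequality on $S$ come from \cite{KOR19}.
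Lemma \ref{lm:local} is due to Christ, and its proof is a condensed form of his second variation analysis \cite{C14}, written in the Hermite basis of \cite{B75}.
The differential inequality in the proof of Lemma \ref{lm:global} is an infinitesimal form of Janson's monotone flow \cite{J97}.
That flow was applied to the Fourier transform by Ivanisvili and Volberg \cite{IV19}, and appears with Gaussian windows, as it does here, in the work of Qiu and Xiong \cite{QX26}.
Continuous deformations have been used to pass from local to global stability for other inequalities by Christ \cite{C17} and by Dolbeault, Esteban, Figalli, Frank, and Loss \cite{DEFFL22}.
To our knowledge, the new points are the corrected potential $f+\K f$ and the observation that a maximum principle for Janson's flow can replace Christ's compactness theorem.

\smallskip

\noindent {\bf Notation.}
We abbreviate $\|\cdot\|_{\Leb^r(\R)}$ to $\|\cdot\|_r$ and reserve the letter $g$ for the function $e^{-\pi x^2}$.
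Thus $\widehat g=g$ and $\|g\|_r=r^{-1/(2r)}$.
Translations, modulations, dilations, and multiplications by nonzero scalars are called \emph{symmetries}.
They preserve $\Rat$ and $\Delta$, and they act transitively on $\mathfrak{G}$.
The constants $c,C>0$ and those implicit in $\lesssim$ and $O(\cdot)$ may depend on $p,A,\lambda,\varepsilon$, but never on $f$ or $S$.
The same uniformity applies to $o(\cdot)$.

\section{Reduction to the linear transform}\label{sec:prelim}

For $f\in\Leb^1(\R)\cap\Leb^p(\R)$ define
\[ (\K f)(x)=-\frac14\int_{\R^2}\sgn(uv)\,f(x+u)\,\overline{f(x+u+v)}\,f(x+v)\dd u\dd v. \]
If we change one factor at a time and apply Young's inequality, we obtain
\begin{equation}\label{Lip}
\|\K f-\K h\|_p\leq\big(\|f\|_1+\|h\|_1\big)^2\|f-h\|_p,
\qquad\text{and in particular}\quad \|\K f\|_p\leq\|f\|_1^2\|f\|_p.
\end{equation}

\begin{lemma}\label{lm:cubic}
If $f\in\Leb^1(\R)\cap\Leb^p(\R)$ and $m=\|f\|_1\leq\frac12$, then
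\[ \big\|(\log|a|^2)^{\frac12}\big\|_q=\big\|\widehat f+\widehat{\K f}\big\|_q+O\big(m^4\|f\|_p\big). \]
\end{lemma}

\begin{proof}
Picard iteration of \eqref{ODE} gives $b=b_1+b_3+b_5+\cdots$, where $b_1=\widehat f$ and
\[ b_n(\xi)=\int_{x_1>\dots>x_n}f(x_1)\overline{f(x_2)}f(x_3)\cdots f(x_n)\,e^{-2\pi i(x_1-x_2+x_3-\dots+x_n)\xi}\dd x_1\cdots\dd x_n. \]
Each $b_n$ is the Fourier transform of a function dominated by a convolution of $n$ factors $|f(\pm\,\cdot)|$.
Hence $\|b_n\|_\infty\leq m^n$ and $\|b_n\|_q\leq m^{n-1}\|f\|_p$.
We have
\[ (\log|a|^2)^{\frac12}=\big(\log(1+|b|^2)\big)^{\frac12}=\big|b-\tfrac14|b|^2b\big|+O(|b|^5). \]
Summing geometric series, we see that $|b|^5$, $b-b_1-b_3$, and $|b|^2b-|b_1|^2b_1=O(m^2|b-b_1|)$ all have $\Leb^q$-norm $O(m^4\|f\|_p)$.
It is therefore enough to verify that
\[ b_3-\tfrac14|b_1|^2b_1=\widehat{\K f}. \]
The integrand defining $b_3$ is symmetric in $x_1,x_3$, and its integral over $\R^3$ is $|b_1|^2b_1$.
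So the left-hand side is its integral over $\R^3$ against the weight $\frac14\sgn\big((x_1-x_2)(x_2-x_3)\big)$.
Now substitute $(x_1,x_2,x_3)=(x+u,\,x+u+v,\,x+v)$.
\end{proof}

Throughout the next two sections, $f\neq0$ satisfies (i)--(iii) with $\delta\leq\frac12$, we write $m=\|f\|_1$, and $\varepsilon\in(0,\lambda^2\kappa_p\Bp)$ is fixed.

\section{Far from Gaussians}\label{sec:far}

We need two facts about the linear transform, both proved in \S\ref{sec:proofs}.
The first one describes $\Rat$ in a neighbourhood of $\mathfrak{G}$.

\begin{lemma}\label{lm:local}
There are $\eta\in(0,\frac12)$ and $c\in(0,\Bp)$ such that $\Rat(h)\leq\Bp-c\,\Delta(h)^2$ whenever $\Delta(h)\leq\eta$.
\end{lemma}

The second one says that outside such a neighbourhood $\Rat$ is no larger than on its boundary.

\begin{lemma}\label{lm:global}
Let $\eta\in(0,1)$ and $M>0$. If $\Rat(h)\leq M$ for all $h$ with $\Delta(h)=\eta$, then $\Rat(h)\leq M$ for all $h$ with $\Delta(h)>\eta$.
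\end{lemma}

Since $\Delta\leq1$, the choice $M=\Bp-c\eta^2$ yields \eqref{Christ} with $c_p=c\eta^2$.
Combining this with Lemma \ref{lm:cubic} and \eqref{Lip}, we get
\[ \big\|(\log|a|^2)^{\frac12}\big\|_q\leq\big(\Rat(f)+Cm^2\big)\|f\|_p\leq\big(\Bp-c_p\,\Delta(f)^2+Cm^2\big)\|f\|_p. \]
This proves \eqref{mainineq} if $c_p\,\Delta(f)^2\geq(C+\varepsilon)m^2$.

\section{Close to Gaussians}\label{sec:close}

In the remaining case $\Delta(f)\lesssim m$. We claim that, as $m\to0$,
\begin{equation}\label{descent}
\|f+\K f\|_p\leq\big(1-\lambda^2\kappa_pm^2+o(m^2)\big)\|f\|_p.
\end{equation}
Together with Lemma \ref{lm:cubic} and the bound $\Rat\leq\Bp$ from \eqref{Christ}, this gives \eqref{mainineq} once $\delta$ is small enough.

The sign in \eqref{descent} comes from one Gaussian integral.
Put $\varrho=\frac1p-\frac12\in(0,\frac12)$.
Integrating first in $x$, we find that
\begin{equation}\label{sign}
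-\frac{1}{\|g\|_p^{p}}\int_\R g^{p-1}\,\K g\dd x
=\frac14\sqrt{\frac p{p+2}}\int_{\R^2}\sgn(uv)\,e^{-\frac{2\pi p}{p+2}(u^2+v^2-2\varrho uv)}\dd u\dd v.
\end{equation}
This is positive, because for $uv>0$ the exponential is larger at $(u,v)$ than at $(u,-v)$.
Positivity is all that Theorem \ref{thm:main} requires, but polar coordinates also give the value:
\[ \frac1{16\pi}\sqrt{\frac{p+2}p}\int_0^{2\pi}\frac{\sgn(\sin\theta)}{1-\varrho\sin\theta}\dd\theta
=\frac1{4\pi}\sqrt{\frac{p+2}p}\,\frac{\arcsin\varrho}{\sqrt{1-\varrho^2}}=\kappa_p. \]

The operator $\K$ commutes with translations, modulations, unimodular scalars, and $\Leb^1$-normalized dilations.
These maps preserve (i)--(iii) if $S$ is moved along with $f$.
Since $\Delta(f)\lesssim m$, for small $m$ we may therefore assume that
\[ f=\sigma(g+h),\qquad\sigma>0,\qquad\|h\|_p\lesssim m. \]
In particular, $\|f\|_p=(1+o(1))\,\sigma\|g\|_p$.

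Next we compare $\sigma$ with $m$.
On the one hand, $m\geq\int_0^1|f|\geq\sigma\big(\int_0^1g-\|h\|_p\big)$, so $\sigma\lesssim m$.
On the other hand, (iii) reads $|S|^{1/q}\|f\|_p\leq(Am)^{1/p}$, so (ii) and H\"older's inequality give
\begin{equation}\label{mass}
\lambda m\leq\sigma\|g\|_1+|S|^{1/q}\,\sigma\|h\|_p\leq\sigma+O\big(m^{1+1/p}\big).
\end{equation}

By \eqref{Lip} we have $\|\K f-\sigma^3\K g\|_p\lesssim\sigma m^3$.
The $\Leb^p$-norm is continuously differentiable away from the origin, and by \eqref{sign} its derivative at $g$ in the direction $\K g$ is $-\kappa_p\|g\|_p$.
As $h\to0$ in $\Leb^p$ and $\sigma\to0$, the mean value theorem gives
\begin{align*}
\|f+\K f\|_p&=\sigma\|g+h+\sigma^2\K g\|_p+O(\sigma m^3)\\
&=\sigma\|g+h\|_p-(\kappa_p+o(1))\,\sigma^3\|g\|_p+O(\sigma m^3)
=\big(1-\kappa_p\sigma^2+o(m^2)\big)\|f\|_p.
\end{align*}
Now \eqref{descent} follows from \eqref{mass}.
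Theorem \ref{thm:main} is thus reduced to Lemmata \ref{lm:local} and \ref{lm:global}.

\section{Proofs of the linear lemmata}\label{sec:proofs}

In this section $f$ is an arbitrary nonzero element of $\Leb^p(\R)$.
We use the probability measures ${\rm d}\mu=\sqrt p\,g^p\dd x$ and ${\rm d}\nu=\sqrt q\,g^q\dd\xi$, and the operator $T\psi=\widehat{g\psi}/g$.
The classical Hausdorff--Young inequality shows that $T$ is bounded from $\Leb^p(\mu)$ to $\Leb^q(\nu)\subset\Leb^2(\nu)$.
Moreover,
\begin{equation}\label{ratio}
\Rat\big(g(1+\psi)\big)=\Bp\,\frac{\|1+T\psi\|_{\Leb^q(\nu)}}{\|1+\psi\|_{\Leb^p(\mu)}}.
\end{equation}
Let $H_k^\mu$ and $H_k^\nu$ be the orthonormal Hermite polynomials of $\mu$ and $\nu$, and put $\gamma_k(\psi)=\int\psi H_k^\mu\dd\mu$.
With $\omega=-i\sqrt{p-1}$, the operator $T$ maps the generating function $\exp(\sqrt{2\pi p}\,xw-w^2/2)$ to $\exp(\sqrt{2\pi q}\,\xi\omega w-(\omega w)^2/2)$.
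Hence $TH_k^\mu=\omega^kH_k^\nu$.
Polynomials are dense in $\Leb^p(\mu)$, so
\begin{equation}\label{Hermite}
T\psi=\sum_{k\geq0}\omega^k\gamma_k(\psi)H_k^\nu\quad\text{in }\Leb^2(\nu),\qquad\text{for all }\psi\in\Leb^p(\mu).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lm:local}]
Let $\Delta(f)<\frac12$. In this proof $o(1)$ refers to the limit $\Delta(f)\to0$.

\smallskip
\noindent\emph{Step 1: choosing the Gaussian.}
Maximize $\re\int f\Gamma$ over Gaussians $\Gamma$ with $\|\Gamma\|_q=1$.
For $G\in\mathfrak{G}$, the normalized multiple of $|G|^{p-2}\overline G$ gives a value of at least $\|G\|_p-\|f-G\|_p\geq\|f\|_p-2\|f-G\|_p$.
So the supremum is at least $(1-2\Delta(f))\|f\|_p>0$.
It is attained, because $\Gamma$ tends weakly to zero in $\Leb^q$ when its width tends to $0$ or $\infty$, or its centre or frequency escapes to infinity.
After applying symmetries to $f$, we may assume that the maximizer is $\Gamma=(g/\|g\|_p)^{p-1}$ and that the maximum is $\|g\|_p$.
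Write $f=g(1+\phi)$. Then
\begin{equation}\label{small}
\|1+\phi\|_{\Leb^p(\mu)}\leq(1-2\Delta(f))^{-1}=1+o(1).
\end{equation}
Let $Q$ be a polynomial of degree at most two whose coefficient of $x^2$ is real.
For small real $\tau$ the function $\Gamma e^{\tau Q}$ is a Gaussian, so maximality gives $\re\int(1+\phi)e^{\tau Q}\dd\mu\leq\|e^{\tau Q}\|_{\Leb^q(\mu)}$, with equality at $\tau=0$.
Differentiating at $\tau=0$, we obtain $\re\int\phi Q\dd\mu=0$. This means that
\begin{equation}\label{orth}
\gamma_0(\phi)=\gamma_1(\phi)=\re\gamma_2(\phi)=0.
\end{equation}

\smallskip
\noindent\emph{Step 2: the denominator of \eqref{ratio}.}
For $z\in\C$ put $[z]=(p-1)(\re z)^2+(\im z)^2$.
The strictly convex function $E(z)=|1+z|^p-1-p\re z$ is positive for $z\neq0$.
It is asymptotic to $\frac p2[z]$ at the origin and to $|z|^p$ at infinity.
Fix $\theta\in(p-1,1)$, and choose $\rho,c>0$ so that
\[ E(z)\geq\tfrac{p\theta}2[z]\quad\text{for }|z|\leq\rho,\qquad E(z)\geq pc|z|^p\quad\text{for }|z|>\rho. \]
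Let $\phi_1$ and $\phi_2$ be the restrictions of $\phi$ to $\{|\phi|\leq\rho\}$ and $\{|\phi|>\rho\}$, and set
\[ \alpha=\Big(\int[\phi_1]\dd\mu\Big)^{\frac12},\qquad\beta=\|\phi_2\|_{\Leb^p(\mu)}. \]
Since $\int\phi\dd\mu=0$, we have $\|1+\phi\|_{\Leb^p(\mu)}^p\geq1+p\big(\frac\theta2\alpha^2+c\beta^p\big)$.
By \eqref{small} this forces $\alpha,\beta=o(1)$, and then
\begin{equation}\label{lower}
\log\|1+\phi\|_{\Leb^p(\mu)}\geq(1-o(1))\big(\tfrac\theta2\alpha^2+c\beta^p\big).
\end{equation}
We also record that $\Delta(f)\leq\|\phi\|_{\Leb^p(\mu)}\lesssim\alpha+\beta$.

\smallskip
\noindent\emph{Step 3: the numerator of \eqref{ratio}.}
Define a seminorm $N$ on the real vector space $\Leb^p(\mu)$ by
\[ N(\psi)^2=(p-1)\big(\im\gamma_2(\psi)\big)^2+\sum_{k\geq3}(p-1)^{k-1}|\gamma_k(\psi)|^2. \]
As $(p-1)(q-1)=1$, formula \eqref{Hermite} gives $N(\psi)^2\leq(q-1)\|T\psi\|_{\Leb^2(\nu)}^2$, and \eqref{orth} shows that equality holds for $\psi=\phi$.
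In particular, $N(\phi_2)\lesssim\beta$.
Comparing term by term and using Parseval's identity for $\re\phi_1$ and $\im\phi_1$, we also get
\[ N(\phi_1)^2\leq(p-1)\sum_{k\geq0}[\gamma_k(\phi_1)]=(p-1)\alpha^2. \]
Since $p<2$, both $\alpha\beta$ and $\beta^2$ are $o(1)(\alpha^2+\beta^p)$. Hence
\[ (q-1)\|T\phi\|_{\Leb^2(\nu)}^2\leq\big(N(\phi_1)+N(\phi_2)\big)^2\leq(p-1)\alpha^2+o(1)(\alpha^2+\beta^p). \]
Taylor's formula gives, for all $z\in\C$,
\[ |1+z|^q\leq1+q\re z+\tfrac{q(q-1)}2|z|^2+C\big(|z|^{\min\{3,q\}}+|z|^q\big). \]
We integrate this with $z=T\phi$, noting that $\int T\phi\dd\nu=0$, that $\|T\phi\|_{\Leb^q(\nu)}\lesssim\alpha+\beta$, and that $q>2$. The result is
\begin{equation}\label{upper}
\log\|1+T\phi\|_{\Leb^q(\nu)}\leq\tfrac{p-1}2\alpha^2+o(1)(\alpha^2+\beta^p).
\end{equation}
Because $\theta>p-1$, it follows from \eqref{ratio}, \eqref{lower}, and \eqref{upper} that
$\log(\Bp/\Rat(f))\gtrsim\alpha^2+\beta^p\gtrsim\Delta(f)^2$ when $\Delta(f)$ is small enough.
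\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:global}]
Let $\Delta(f)>\eta$.
Both $\Rat$ and $\Delta$ are continuous on $\Leb^p(\R)\setminus\{0\}$, so by density we may assume that $f=Pg$ for a complex polynomial $P$.
After a small perturbation, none of the roots $\zeta_j$ of $P$ is real.
Consider the family
\[ f_{t,s}(x)=P(x)e^{-tx^2+sx},\qquad t>0,\ s\in\R, \]
which contains $f=f_{\pi,0}$.

\smallskip
\noindent\emph{Step 1: the set $\Omega=\{(t,s):t\geq\pi,\ \Delta(f_{t,s})\geq\eta\}$ is compact.}
It is closed by continuity.
With $x_0=s/(2t)$, the function $f_{t,s}(x_0+x/\sqrt t)$ is a constant multiple of
\[ e^{-x^2}\prod_j\Big(1+\frac{x}{\sqrt t\,(x_0-\zeta_j)}\Big). \]
Since $\zeta_j\notin\R$, we have $\sqrt t\,|x_0-\zeta_j|\to\infty$ as $t+|s|\to\infty$ with $t\geq\pi$.
The displayed function then tends to $e^{-x^2}$ in $\Leb^p$, so $\Delta(f_{t,s})\to0$. Thus $\Omega$ is bounded.

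\smallskip
\noindent\emph{Step 2: a differential inequality.}
Put
\[ \mathcal{L}=\partial_t+\tfrac1p\partial_s^2,\qquad U=\|f_{t,s}\|_p^p,\qquad W=\big\|\widehat{f_{t,s}}\big\|_q^p. \]
Differentiation under the integral sign gives $\mathcal{L}U=0$. We claim that $\mathcal{L}W\geq0$.
Let
\[ F(t,s,y)=\int_\R f_{t,s}(x)e^{ixy}\dd x,\qquad r=|F|,\qquad V=\int_\R r^q\dd y, \]
so that $W=(V/2\pi)^{p-1}$.
The function $F$ is $e^{(s+iy)^2/4t}$ times a nonzero polynomial in $s+iy$, with coefficients smooth in $t$.
Since $q>2$, the function $r^q$ is of class $C^2$, and together with these derivatives it decays rapidly in $y$, locally uniformly in $(t,s)$.
This justifies the differentiations and integrations by parts below.
Away from the finitely many zeros of $F(t,s,\cdot)$, holomorphy in $s+iy$ gives
\[ |F_y|^2=r_s^2+r_y^2,\qquad(\partial_s^2+\partial_y^2)\,r^q=q^2r^{q-2}(r_s^2+r_y^2). \]
Using also $F_t=F_{yy}$ and integrating by parts in $y$, we obtain
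\begin{align*}
V_t&=q\re\int_\R r^{q-2}\,\overline F\,F_{yy}\dd y=-q\int_\R r^{q-2}\big(r_s^2+(q-1)r_y^2\big)\dd y,\\
V_{ss}&=q^2\int_\R r^{q-2}(r_s^2+r_y^2)\dd y.
\end{align*}
Since $q/p=q-1$, the terms containing $r_y$ cancel in $\mathcal{L}V$.
The Cauchy--Schwarz inequality, applied to $V_s=q\int r^{q-1}r_s\dd y$, then yields
\[ \mathcal{L}V=q(q-2)\int_\R r^{q-2}r_s^2\dd y\geq\frac{q-2}q\,\frac{V_s^2}V=\frac{2-p}p\,\frac{V_s^2}V. \]
Therefore $\mathcal{L}(V^{p-1})=(p-1)V^{p-2}\big(\mathcal{L}V-\frac{2-p}pV_s^2/V\big)\geq0$, which proves the claim.

\smallskip
\noindent\emph{Step 3: the maximum principle.}
The function $Z=W-M^pU$ satisfies $\mathcal{L}Z\geq0$, and by hypothesis $Z\leq0$ wherever $\Delta(f_{t,s})=\eta$.
Given $\tau>0$, let $(t_0,s_0)$ maximize $Z+\tau t$ over $\Omega$.
If $\Delta(f_{t_0,s_0})>\eta$, then $\Omega$ contains all nearby points with $t\geq t_0$.
In that case $Z_t\leq-\tau$ and $Z_{ss}\leq0$ at $(t_0,s_0)$, contradicting $\mathcal{L}Z\geq0$.
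So $\Delta(f_{t_0,s_0})=\eta$, and since $(\pi,0)\in\Omega$,
\[ Z(\pi,0)\leq Z(t_0,s_0)+\tau t_0\leq\tau\max_\Omega t. \]
Letting $\tau\to0$ gives $Z(\pi,0)\leq0$, that is, $\Rat(f)\leq M$.
\end{proof}

\begin{thebibliography}{DEFFL22}

\bibitem[Bab61]{B61}
K.~I. Babenko, \emph{An inequality in the theory of Fourier integrals}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25} (1961), 531--542.

\bibitem[Bec75]{B75}
W.~Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. (2) \textbf{102} (1975), 159--182.

\bibitem[Chr14]{C14}
M.~Christ, \emph{A sharpened Hausdorff--Young inequality}, arXiv:1406.1210.

\bibitem[Chr17]{C17}
M.~Christ, \emph{A sharpened Riesz--Sobolev inequality}, arXiv:1706.02007.

\bibitem[CK01a]{CK01a}
M.~Christ and A.~Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem[CK01b]{CK01b}
M.~Christ and A.~Kiselev, \emph{WKB asymptotic behavior of almost all generalized eigenfunctions for one-dimensional Schr\"odinger operators with slowly decaying potentials}, J. Funct. Anal. \textbf{179} (2001), 426--447.

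\bibitem[DEFFL22]{DEFFL22}
J.~Dolbeault, M.~J. Esteban, A.~Figalli, R.~L. Frank, and M.~Loss, \emph{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}, arXiv:2209.08651.

\bibitem[IV19]{IV19}
P.~Ivanisvili and A.~Volberg, \emph{From discrete flow of Beckner to continuous flow of Janson in complex hypercontractivity}, J. Funct. Anal. \textbf{276} (2019); arXiv:1709.08095.

\bibitem[Jan97]{J97}
S.~Janson, \emph{On complex hypercontractivity}, J. Funct. Anal. \textbf{151} (1997), 270--280.

\bibitem[KOR19]{KOR19}
V.~Kova\v{c}, D.~Oliveira e Silva, and J.~Rup\v{c}i\'{c}, \emph{A sharp nonlinear Hausdorff--Young inequality for small potentials}, Proc. Amer. Math. Soc. \textbf{147} (2019), 239--253.

\bibitem[Lie90]{L90}
E.~H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. \textbf{102} (1990), 179--208.

\bibitem[MTT03]{MTT03}
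C.~Muscalu, T.~Tao, and C.~Thiele, \emph{A Carleson theorem for a Cantor group model of the scattering transform}, Nonlinearity \textbf{16} (2003), 219--246.

\bibitem[QX26]{QX26}
H.~Qiu and X.~Xiong, \emph{Noncommutative sharp Hausdorff--Young inequalities}, arXiv:2609.10424.

\bibitem[Sur26]{S26}
D.~Suragan, \emph{The nonlinear Hausdorff--Young inequality}, arXiv:2608.15895.

\bibitem[TT12]{TT12}
T.~Tao and C.~Thiele, \emph{Nonlinear Fourier analysis}, arXiv:1201.5129.

\end{thebibliography}

\end{document}
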